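\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\opp{{\mathrm{opp}}}
\newcommand\K{{\bf K}}

\begin{document}

\title[Toeplitz $C^*$-Algebras of Right-Angled Artin Groups]{The $K$-Theory of Toeplitz $C^*$-Algebras of Right-Angled Artin Groups via the Gauge Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov proved that the boundary quotients $C^*_Q(\Gamma)$ of the Toeplitz $C^*$-algebras $C^*(\Gamma)$ of right-angled Artin groups are tensor products of algebras $\mathcal{O}_n$, $1 \leq n \leq \infty$. We give a short proof of this theorem. The crossed product of $C^*(\Gamma)$ by its gauge torus is built from copies of the compact operators by split extensions, so its $K$-theory can be read off. Takai duality and the Pimsner-Voiculescu sequence then give the $K$-theory, the nuclearity and the Universal Coefficient Theorem together, for all countable graphs. The proof uses neither an induction over subgraphs nor the Baum-Connes conjecture.
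\end{abstract}

\maketitle

\section{Introduction}

The Toeplitz algebra \cite{C67} and the Cuntz algebras \cite{C77} are the basic examples of $C^*$-algebras generated by isometries. Nica \cite{N92} and Laca and Raeburn \cite{LR96} placed them in the setting of quasi-lattice ordered groups. For right-angled Artin groups, Crisp and Laca \cite{CL02, CL07} found presentations of the resulting algebras, which we take as definitions.

All graphs in this note are simple, with a nonempty and at most countable set of vertices. For a graph $\Gamma$ with vertex set $S$, let $C^*(\Gamma)$ be the universal unital $C^*$-algebra generated by elements $V_s$, $s \in S$, such that
\begin{itemize}
\item[(1)] $V_s^* V_s = I$ for all $s$;
\item[(2)] $V_s V_t = V_t V_s$ and $V_s^* V_t = V_t V_s^*$ for adjacent $s, t$;
\item[(3)] $V_s^* V_t = 0$ for distinct nonadjacent $s, t$.
\end{itemize}
The projections $V_sV_s^*$ commute, by (2) and (3). Let $\Gamma^\opp$ be the graph on $S$ whose edges are the pairs of distinct vertices not adjacent in $\Gamma$. The boundary quotient $C^*_Q(\Gamma)$ is obtained by imposing in addition
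\begin{itemize}
\item[(4)] $\prod_{s \in T} (I - V_s V_s^*) = 0$ whenever $T$ is the vertex set of a finite connected component of $\Gamma^\opp$.
\end{itemize}

We will need two published theorems, both only in the final classification step, where Ivanov also uses them. By a Kirchberg algebra we mean a separable, nuclear, simple, purely infinite $C^*$-algebra satisfying the Universal Coefficient Theorem (UCT).

\begin{thm}[\cite{CL07}, Theorem 6.7] \label{thm:CL}
If $\Gamma^\opp$ has no isolated vertices, then $C^*_Q(\Gamma)$ is simple and purely infinite.
\end{thm}

\begin{thm}[Kirchberg-Phillips; \cite{Ph00}, Theorem 4.2.4] \label{thm:KP}
Unital Kirchberg algebras with isomorphic invariants $(\K_0, [I]_0, \K_1)$ are isomorphic.
\end{thm}

The Cuntz algebras are Kirchberg algebras. Their invariants are $(\mathbb{Z}/(n-1)\mathbb{Z}, 1, 0)$ for $\mathcal{O}_n$, $2 \leq n < \infty$, and $(\mathbb{Z}, 1, 0)$ for $\mathcal{O}_\infty$ \cite{C81}. As in \cite{I10}, $\mathcal{O}_1$ denotes the unital Kirchberg algebra with invariant $(\mathbb{Z}, 1, \mathbb{Z})$.

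We will also use the Toeplitz representation of $C^*(\Gamma)$, but not its faithfulness. Let $P$ be the monoid of words in the alphabet $S$, modulo the relations $st = ts$ for adjacent $s,t$. Write $\emptyset$ for its identity and $\{\xi_w \mid w \in P\}$ for the standard basis of $\ell^2(P)$. The representation is
$$\pi_\Gamma : C^*(\Gamma) \to \mathcal{B}(\ell^2(P)), \qquad \pi_\Gamma(V_s) \xi_w = \xi_{sw}.$$
Here is the standard verification that it exists. Call $s$ initial in a word $w$ if $s$ occurs in $w$ and all letters before its first occurrence are adjacent to $s$. In that case let $w \setminus s$ be the word with this occurrence erased, so that $w = s(w \setminus s)$ in $P$. Applying a defining relation to $w$ changes neither this property nor the class of $w \setminus s$ in $P$. Since $(sw) \setminus s = w$, the map $\xi_w \mapsto \xi_{sw}$ is an isometry. Its adjoint sends $\xi_w$ to $\xi_{w \setminus s}$ if $s$ is initial in $w$, and to $0$ otherwise. For $t \neq s$, the letter $s$ is initial in $tw$ exactly when it is adjacent to $t$ and initial in $w$, and then $(tw) \setminus s = t(w \setminus s)$. This gives (2) and (3).

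Ivanov \cite{I10} proved that if $\Gamma^\opp$ has no isolated vertices, then $C^*_Q(\Gamma)$ is a tensor product of algebras $\mathcal{O}_{1+|\chi|}$, with one factor for each component of $\Gamma^\opp$ and with $\chi$ an Euler characteristic (Theorem \ref{thm:main} below). He removes one vertex at a time, represents $C^*_Q(\Gamma)$ as a corner of a crossed product by $\mathbb{Z}$, and computes the $K$-theory in five separate cases. Eilers, Li and Ruiz \cite[\S 2.4]{ELR16} pointed out a second route, in which one first shows that $C^*(\Gamma)$ has the $K$-theory of $\mathbb{C}$ and then passes to the quotient. They take the first step from a theorem of Cuntz, Echterhoff and Li \cite[Theorem 5.2]{CEL13}; see also \cite{L22}. It rests on the Baum-Connes conjecture with coefficients for the right-angled Artin group, which follows from the Haagerup property of that group and the Higson-Kasparov theorem \cite{HK01}. Nuclearity and the UCT are established separately \cite[\S 2.2]{ELR16}.

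In this note we prove that first step directly, and obtain nuclearity and the UCT from the same argument. We form the crossed product $D$ of $C^*(\Gamma)$ by the torus $\mathbb{T}^S$. It is spanned by copies $D_n$ of the compact operators $\mathcal{K}$, indexed by the characters $n$ of the torus, and these multiply by the rule
$$D_m D_n \subset D_{\min(m,n)}.$$
The rule determines $\K_*(D)$. To return to $C^*(\Gamma)$ one takes a crossed product by a free abelian group, and for this the Pimsner-Voiculescu sequence is enough.

Several ideas are borrowed. Passing to the gauge crossed product and returning by Takai duality is a familiar method for graph and higher-rank graph algebras \cite{KP00, RSz04, E08}. Grading by the abelianization goes back to the amenability proofs in \cite{LR96, CL02}. Comparing an algebra equivariantly with $c_0$ of a discrete set is the strategy of \cite{CEL13}, where the acting group is the Artin group itself. The passage from $C^*(\Gamma)$ to $C^*_Q(\Gamma)$ in Section 3 follows \cite[\S 2.4]{ELR16}. Our contribution is the direct analysis of $D$ in Section 2, which makes these ideas suffice.

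\section{The Gauge Crossed Product and Some of Its $C^*$-Subalgebras}

In this section $\Gamma$ is arbitrary and $A = C^*(\Gamma)$. For $w = s_1 \cdots s_k \in P$ put $V_w = V_{s_1} \cdots V_{s_k}$. Let $\Lambda = \bigoplus_{s \in S} \mathbb{Z}$, ordered coordinatewise, and write $m \wedge n$ for the coordinatewise minimum. The degree $d(w) \in \Lambda$ counts how many times each letter occurs in $w$.

\begin{lemma} \label{lemma:words}
For $u, w \in P$, either $V_u^* V_w = 0$, or $V_u^* V_w = V_a V_b^*$ for some $a, b \in P$ with no letter in common. Consequently the elements $V_u V_w^*$ span a dense $*$-subalgebra of $A$.
\end{lemma}

\begin{proof}
Write out $V_u^* V_w$ in the generators and repeatedly replace a consecutive pair $V_s^* V_t$ by $I$, $V_t V_s^*$ or $0$, according to (1), (2) or (3). Each step lowers the number of pairs consisting of a starred letter and an unstarred letter to its right. So we end with $0$ or with some $V_a V_b^*$. In the latter case every letter of $b$ has been moved past every letter of $a$, and only distinct letters are ever interchanged.
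\end{proof}

The compact group $G = \mathbb{T}^S$ acts continuously on $A$ by $\gamma_z(V_s) = z_s V_s$. Its dual group is $\Lambda$, with pairing $z^n = \prod_s z_s^{n_s}$. Let
$$D = A \rtimes_\gamma G.$$
We regard $A$ and the canonical unitaries $U_z$ as multipliers of $D$. Since $A$ is unital, $D$ contains $C^*(G) \cong c_0(\Lambda)$, whose minimal projections are $e_n = \int_G z^{-n} U_z \, dz$, $n \in \Lambda$. From $U_z V_w = z^{d(w)} V_w U_z$ we get
\begin{equation} \label{equ:shift}
e_n V_w = V_w e_{n - d(w)}, \qquad V_w^* e_n = e_{n - d(w)} V_w^*. \tag{2.1}
\end{equation}
The products $x e_n$, $x \in A$, span a dense subspace of $D$. By Lemma \ref{lemma:words} and \eqref{equ:shift}, $D$ is therefore the closed linear span of the self-adjoint subspaces
$$D_n = \overline{\operatorname{Span}} \, \{ V_u e_n V_w^* \mid u, w \in P \}, \qquad n \in \Lambda.$$

For each $n \in \Lambda$, the representation $\pi_\Gamma$ and the unitaries $\xi_w \mapsto z^{n + d(w)} \xi_w$ form a covariant pair. Let $\pi_n$ be the resulting representation of $D$ on $\ell^2(P)$.

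\begin{lemma} \label{lemma:D}
Let $m, n \in \Lambda$.
\begin{itemize}
\item[(a)] $D_m D_n \subset D_{m \wedge n}$.
\item[(b)] $\pi_n(D_m) = 0$ unless $m \geq n$.
\item[(c)] $\pi_n$ maps $D_n$ isomorphically onto $\mathcal{K}(\ell^2(P))$, and $\pi_n(e_n)$ has rank one.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $e_m V_u^* V_w e_n \neq 0$. With $a, b$ as in Lemma \ref{lemma:words},
$$e_m V_u^* V_w e_n = V_a \, e_{m - d(a)} \, e_{n - d(b)} \, V_b^*,$$
so $m - d(a) = n - d(b)$. Since $d(a)$ and $d(b)$ are nonnegative and have disjoint supports, this common value is $m \wedge n$. Thus
\begin{equation} \label{equ:product}
e_m V_u^* V_w e_n = V_a e_{m \wedge n} V_b^*, \tag{2.2}
\end{equation}
and (a) follows.

(b) The operator $\pi_n(e_m)$ is the projection onto the span of the vectors $\xi_w$ with $d(w) = m - n$. There are no such vectors unless $m \geq n$.

(c) In particular $\pi_n(e_n)$ is the projection onto $\mathbb{C} \xi_\emptyset$. When $m = n$ in \eqref{equ:product}, we have $d(a) = d(b) = 0$. Hence $e_n V_u^* V_w e_n$ is always $0$ or $e_n$, and applying $\pi_n$ shows that it equals $\delta_{u,w} e_n$. So the elements $V_u e_n V_w^*$ are matrix units, and $\pi_n$ sends them to the standard matrix units of $\mathcal{K}(\ell^2(P))$.
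\end{proof}

Let $\mathfrak{N}$ be the small bootstrap class. It contains $\mathbb{C}$ and is closed under stable isomorphism, countable inductive limits and crossed products by $\mathbb{Z}$. If two terms of a short exact sequence lie in $\mathfrak{N}$, so does the third. Its members are separable, nuclear and satisfy the UCT \cite[\S\S 22.3, 23.1]{B98}.

\begin{prop} \label{prop:D}
The algebra $D$ belongs to $\mathfrak{N}$, and the inclusion $C^*(G) \to D$ induces isomorphisms on $\K_0$ and $\K_1$.
\end{prop}

\begin{proof}
For a finite set $F \subset \Lambda$ closed under $\wedge$, put $D_F = \sum_{n \in F} D_n$. This is a $*$-algebra by Lemma \ref{lemma:D}(a). We claim that $D_F$ is a $C^*$-algebra in $\mathfrak{N}$, that $\K_1(D_F) = 0$, and that $\K_0(D_F)$ is free abelian with basis $\{ [e_n]_0 \mid n \in F \}$.

This is trivial if $F$ is empty. Otherwise choose a maximal $n \in F$ and put $F' = F \setminus \{n\}$. No element of $F'$ is $\geq n$, so $m \wedge m' \in F'$ whenever $m \in F'$ and $m' \in F$. Thus we may assume the claim for $F'$, and $D_{F'}$ is an ideal of $D_F$. By Lemma \ref{lemma:D}(b) and (c), $\pi_n$ vanishes on $D_{F'}$ and is isometric on $D_n$. Hence $\|x\| \leq \|x + y\|$ for $x \in D_n$ and $y \in D_{F'}$, so the sum $D_F = D_{F'} + D_n$ is direct and closed. We obtain an exact sequence
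$$0 \longrightarrow D_{F'} \longrightarrow D_F \overset{\pi_n}{\longrightarrow} \mathcal{K}(\ell^2(P)) \longrightarrow 0,$$
which is split by the subalgebra $D_n$. As $\pi_n(e_n)$ has rank one, the claim follows for $F$.

Every finite subset of $\Lambda$ lies in such a set $F$, so $D$ is the closure of an increasing sequence of algebras $D_F$. Therefore $D \in \mathfrak{N}$, $\K_1(D) = 0$, and $\K_0(D)$ is free abelian with basis $\{ [e_n]_0 \mid n \in \Lambda \}$. The $K$-theory of $C^*(G) \cong c_0(\Lambda)$ has the same description.
\end{proof}

\section{The $K$-Theory and the Classification}

The dual action of $\Lambda$ on $D$ leaves $C^*(G)$ invariant. We use two standard facts about crossed products.

\begin{itemize}
\item[(T)] \emph{Takai duality} (\cite{T75}, \cite[\S 7.1]{W07}). There is an isomorphism $D \rtimes \Lambda \cong A \otimes \mathcal{K}(L^2(G))$. It is natural in $A$, so it identifies the map $C^*(G) \rtimes \Lambda \to D \rtimes \Lambda$ with the map $\mathcal{K}(L^2(G)) \to A \otimes \mathcal{K}(L^2(G))$, $x \mapsto I \otimes x$.
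\item[(PV)] \emph{The Pimsner-Voiculescu sequence} (\cite{PV80}, \cite[\S 10.2]{B98}). For an automorphism $\alpha$ of a $C^*$-algebra $B$ there is an exact sequence
$$\cdots \to \K_i(B) \xrightarrow{1 - \alpha_*} \K_i(B) \to \K_i(B \rtimes_\alpha \mathbb{Z}) \to \K_{i-1}(B) \to \cdots,$$
natural for equivariant $*$-homomorphisms. By the Five Lemma, if an equivariant $*$-homomorphism $B \to B'$ induces an isomorphism on $\K_*$, then so does $B \rtimes \mathbb{Z} \to B' \rtimes \mathbb{Z}$.
\end{itemize}

\begin{prop} \label{prop:A}
For every graph $\Gamma$ we have $C^*(\Gamma) \in \mathfrak{N}$, $\K_1(C^*(\Gamma)) = 0$, and $\K_0(C^*(\Gamma)) \cong \mathbb{Z}$ with generator $[I]_0$.
\end{prop}

\begin{proof}
Enumerate $S$, and let $\Lambda_k \cong \mathbb{Z}^k$ be the subgroup of $\Lambda$ given by the first $k$ coordinates. A crossed product by $\Lambda_k$ is a $k$-fold iterated crossed product by $\mathbb{Z}$. By Proposition \ref{prop:D} and (PV), the algebra $D \rtimes \Lambda_k$ lies in $\mathfrak{N}$ and the map $C^*(G) \rtimes \Lambda_k \to D \rtimes \Lambda_k$ induces an isomorphism on $\K_*$. Both statements then hold for $\Lambda$: take $k = |S|$ if $S$ is finite, and the inductive limit over $k$ otherwise. By (T), they say that $A \otimes \mathcal{K} \in \mathfrak{N}$ and that the unital inclusion $\mathbb{C} \to A$ induces an isomorphism on $\K_*$.
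\end{proof}

Call $T \subset S$ a clique if any two distinct vertices in $T$ are adjacent; the empty set is included. The Euler characteristic of a finite graph $\Gamma$ \cite{CL07} is
$$\chi(\Gamma) = \sum_{T \text{ a clique}} (-1)^{|T|}.$$
For an infinite graph we set $\chi(\Gamma) = \infty$, as in \cite{I10}. The formula for $[p]_0$ in the next lemma goes back to Crisp and Laca.

\begin{lemma} \label{lemma:p}
Let $\Gamma$ be finite, let $p = \prod_{s \in S} (I - V_s V_s^*)$, and let $J$ be the closed ideal of $C^*(\Gamma)$ generated by $p$. Then $J \cong \mathcal{K}$, with $p$ corresponding to a rank one projection, and $[p]_0 = \chi(\Gamma) [I]_0$ in $\K_0(C^*(\Gamma))$.
\end{lemma}

\begin{proof}
We have $V_s^* p = 0 = p V_s$ for every $s$. By Lemma \ref{lemma:words}, $J$ is therefore the closed linear span of the elements $V_u p V_w^*$, and each $p V_u^* V_w p$ is $0$ or $p$. Since $\pi_\Gamma(p)$ is the projection onto $\mathbb{C} \xi_\emptyset$, we get $p \neq 0$ and $p V_u^* V_w p = \delta_{u,w} p$. So the $V_u p V_w^*$ are nonzero matrix units, which proves the first assertion.

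For $T \subset S$ put $q_T = \prod_{s \in T} V_s V_s^*$. Then $p = \sum_T (-1)^{|T|} q_T$. This is an identity between integer-valued functions on the finite spectrum of the algebra generated by the $q_T$, so it also holds in $\K_0$. If $T$ is not a clique, then $q_T = 0$ by (3). If $T$ is a clique, then $q_T$ is the range projection of the isometry $\prod_{s \in T} V_s$ by (2), so $[q_T]_0 = [I]_0$.
\end{proof}

\begin{prop} \label{prop:connected}
If $\Gamma$ has at least two vertices and $\Gamma^\opp$ is connected, then $C^*_Q(\Gamma) \cong \mathcal{O}_{1 + |\chi(\Gamma)|}$.
\end{prop}

\begin{proof}
If $\Gamma$ is infinite, relation (4) is vacuous. By Proposition \ref{prop:A}, $C^*_Q(\Gamma) = C^*(\Gamma)$ lies in $\mathfrak{N}$ and has invariant $(\mathbb{Z}, 1, 0)$.

If $\Gamma$ is finite, then $C^*_Q(\Gamma) = C^*(\Gamma)/J$, which lies in $\mathfrak{N}$ by Proposition \ref{prop:A} and Lemma \ref{lemma:p}. By the same two results, the six-term sequence of this quotient is
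$$0 \longrightarrow \K_1(C^*_Q(\Gamma)) \longrightarrow \mathbb{Z} [p]_0 \xrightarrow{\ \chi(\Gamma)\ } \mathbb{Z} [I]_0 \longrightarrow \K_0(C^*_Q(\Gamma)) \longrightarrow 0.$$
The invariant is thus $(\mathbb{Z}/\chi(\Gamma)\mathbb{Z}, 1, 0)$ if $\chi(\Gamma) \neq 0$, and $(\mathbb{Z}, 1, \mathbb{Z})$ if $\chi(\Gamma) = 0$.

In each case Theorem \ref{thm:CL} shows that $C^*_Q(\Gamma)$ is a unital Kirchberg algebra, and its invariant is that of $\mathcal{O}_{1 + |\chi(\Gamma)|}$. Apply Theorem \ref{thm:KP}.
\end{proof}

It remains to put the components together.

\begin{thm}[Ivanov \cite{I10}] \label{thm:main}
Let $\Gamma$ be a graph with at least two and at most countably many vertices, and suppose that $\Gamma^\opp$ has no isolated vertices. Let $\Gamma_j$ be the finitely or countably many subgraphs of $\Gamma$ induced on the connected components of $\Gamma^\opp$, so that $\Gamma$ is their join. Then
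$$C^*_Q(\Gamma) \cong \bigotimes_j C^*_Q(\Gamma_j) \cong \bigotimes_j \mathcal{O}_{1 + |\chi(\Gamma_j)|}.$$
\end{thm}

\begin{proof}
Vertices in different $\Gamma_j$ are adjacent in $\Gamma$. Hence the generators of the algebras $C^*_Q(\Gamma_j)$, placed in their respective tensor factors, satisfy (1)--(4) for $\Gamma$. This gives a unital surjection $C^*_Q(\Gamma) \to \bigotimes_j C^*_Q(\Gamma_j)$, which is injective because $C^*_Q(\Gamma)$ is simple by Theorem \ref{thm:CL}. Each $\Gamma_j$ has at least two vertices and a connected opposite graph, so Proposition \ref{prop:connected} gives the second isomorphism.
\end{proof}

\end{document}
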